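\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=blue}
\setlist{itemsep=1pt}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\CONGEST}{\mathsf{CONGEST}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOmega}{\widetilde{\Omega}}
\newcommand{\tTheta}{\widetilde{\Theta}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{proposition}[lemma]{Proposition}

\title{A Short Proof of the Tight Bound for\\ Distributed Replacement Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{replacement paths} problem asks how long the shortest route from $s$ to $t$ becomes when any one edge of a given shortest path $P$ fails. Chang, Chen, Dey, Mishra, Nguyen, and Sanchez (PODC 2025) proved that its randomized $\CONGEST$ complexity in unweighted directed graphs is $\tTheta(n^{2/3}+D)$. We give short, self-contained proofs of both bounds. In the upper bound, their separate procedures for short and long detours are replaced by one subroutine: a BFS and a running minimum, both confined to a band of distance layers. The lower bound is a direct reduction from set disjointness with a simpler gadget. It covers the \emph{second simple shortest path} problem, and it holds already when $P$ has $\Theta(n^{1/3})$ edges, where the earlier construction needs $\Theta(n^{2/3})$.
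\end{abstract}

\section{Introduction}

In the \emph{Replacement Paths (RPaths)} problem, a shortest path $P$ from $s$ to $t$ is given, and the $s$-$t$ distance in $G\setminus e$ must be found for each edge $e$ of $P$. The \emph{Second Simple Shortest Path (2-SiSP)} problem asks for the least of these distances. We consider both problems for unweighted directed graphs in the $\CONGEST$ model~\cite{Pel00}. We write $n$ for the number of vertices, $D$ for the undirected diameter, and $h$ for the number of edges of $P$.

Manoharan and Ramachandran~\cite{MR24} proved the bounds $\tO(n^{2/3}+\sqrt{nh}+D)$ and $\tOmega(\sqrt n+D)$.\footnote{A tilde hides polylogarithmic factors in $n$. \emph{With high probability} means with probability $1-1/\poly(n)$.} Chang, Chen, Dey, Mishra, Nguyen, and Sanchez~\cite{CCD25} then showed that the answer is $\tTheta(n^{2/3}+D)$. Their algorithm removes the dependence on $h$ by a different technique for each of two kinds of detours, and their lower bound is a chain of three reductions. This raises two questions.
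\begin{description}
\item[(Q1)] Can a single argument remove the dependence on $h$ for all detours?
\item[(Q2)] Does the lower bound have a short direct proof?
\end{description}

\subsection{Our Contribution}

We reprove the two halves of the tight bound of~\cite{CCD25} in a way that answers both questions. The only results used without proof are pipelined broadcast, the Chernoff bound, and the communication lower bound for set disjointness.

\begin{theorem}[Upper bound]\label{thm:ub}
In unweighted directed graphs, RPaths can be solved with high probability in $\tO(n^{2/3}+D)$ rounds.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lb}
Fix $\epsilon<1/2$. Let $n$ be sufficiently large and let $2\log_2 n\le D\le n$. Every algorithm for RPaths or 2-SiSP with error probability at most $\epsilon$ takes $\tOmega(n^{2/3}+D)$ rounds on some $n$-vertex unweighted directed graph of diameter at most $D$.
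\end{theorem}

The simpler gadget behind Theorem~\ref{thm:lb} also proves more. It gives a lower bound of $\tOmega(\sqrt{nh})$ for every $h\le(n/9)^{1/3}$ (Proposition~\ref{prop:lb}), so the problem reaches its full difficulty at $h=\Theta(n^{1/3})$. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Task} & \textbf{In \cite{CCD25}} & \textbf{Here}\\ \hline
Landmark distances & BFS and broadcast & the same (Lemma~\ref{lem:landmarks})\\
Numbering $P$ & separate sampling algorithm & no extra work\\
Short detours & pruned BFS, recurrence, dynamic program & Proposition~\ref{prop:hubs}\\
Long detours & checkpoints, segment sweeps, second broadcast & Proposition~\ref{prop:hubs} again\\ \hline
Hard graph & one edge of $P$ per input bit & one edge of $P$ per row of bits\\
Reduction & three stages, two networks & one stage, one network\\ \hline
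\end{tabular}
\caption{Ingredients of the two proofs.}\label{tab:compare}
\end{table}

\paragraph{Remark.} A further theorem of~\cite{CCD25} gives a $(1+\epsilon)$-approximation for weighted graphs. We do not reprove it.

\subsection{Additional Related Work}

Several ideas below come from earlier work. Roditty and Zwick~\cite{RZ12} introduced the treatment of directed RPaths by short detours and sampled vertices. The sampling goes back to Ullman and Yannakakis~\cite{UY91}, and its combination with broadcast is standard in $\CONGEST$~\cite{Nan14,MR24,CCD25}. Scheduling by random delays is due to Leighton, Maggs, and Rao~\cite{LMR94}; see Ghaffari~\cite{Gha15} for general distributed algorithms.

Closest to our use of layers is the centralized $O(m\sqrt n)$-time algorithm of Harada and Terao~\cite{HT26} for graphs with $m$ edges. They confine the searches from vertices of $P$ to blocks of BFS layers, and they treat the remaining detours by unrestricted searches from separating layers and scans of all of $P$. Those searches and scans can take $\Omega(n)$ rounds in a network. The additional point here is that layers also confine the work for each sampled vertex to a short stretch of $P$, so that one subroutine serves both kinds of vertices.

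Our lower bound uses the simulation method of Peleg and Rubinovich~\cite{PR00} and Das Sarma et al.~\cite{DHK12}, with power-of-two highways like those of Elkin, Klauck, Nanongkai, and Pandurangan~\cite{EKNP14}. From~\cite{CCD25} we keep the bipartite graph at the far end of long paths, and the trick of charging a detour two edges for each edge of $P$ that it skips. Bipartite encodings on both players' sides appear in the $k$-source lower bound of Manoharan and Ramachandran~\cite{MR25}. Related lower bounds for minimum weight cycles are proved in~\cite{CCD26,CLM26}.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation and standard tools, and Section~\ref{sec:overview} explains the ideas. Theorem~\ref{thm:ub} is proved in Section~\ref{sec:ub} and Theorem~\ref{thm:lb} in Section~\ref{sec:lb}. Section~\ref{sec:conclusions} lists open problems.

\section{Preliminaries}\label{sec:prelim}

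Our notation is as follows.
\begin{itemize}
\item $P=(s=v_0,v_1,\dots,v_h=t)$ is the given shortest path in $G$, and $e_i=(v_i,v_{i+1})$.
\item $H$ is $G$ with the edges of $P$ deleted.
\item $|Q|$ is the number of edges of a path $Q$, and $Q[u,w]$ is its subpath from $u$ to $w$.
\item $\dist_F(u,w)$ is the distance from $u$ to $w$ in the graph $F$, possibly $\infty$.
\item $\zeta=\lceil n^{2/3}\rceil$ is the depth of all our searches.
\end{itemize}

\begin{definition}[RPaths and 2-SiSP]
In RPaths, $v_i$ must output $\dist_{G\setminus e_i}(s,t)$ for each $0\le i<h$. In 2-SiSP, every vertex of $P$ must output $\min_i\dist_{G\setminus e_i}(s,t)$.
\end{definition}

\paragraph{Detours.} A \emph{detour for $e_i$} is a path $Q$ in $H$ from some $v_j$ with $j\le i$ to some $v_k$ with $k>i$ that has no inner vertex on $P$. Its \emph{cost} is $j+|Q|+(h-k)$.

\begin{lemma}[Detours; folklore]\label{lem:detour}
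$\dist_{G\setminus e_i}(s,t)$ is the least cost of a detour for $e_i$, or $\infty$ if there is none.
\end{lemma}
\begin{proof}
Extending a detour along $P$ at both ends gives an $s$-$t$ path that avoids $e_i$ and whose length is the cost. Conversely, on any $s$-$t$ path avoiding $e_i$, let $v_k$ be the first vertex of $P$ with $k>i$, and let $v_j$ be the last vertex of $P$ before it. The part between them is a detour for $e_i$. Since $P$ is shortest, the other two parts have at least $j$ and $h-k$ edges.
\end{proof}

\paragraph{The $\CONGEST$ model.} The vertices are processors with distinct $O(\log n)$-bit identifiers. Every edge, whatever its direction, is a link that carries $O(\log n)$ bits each way per synchronous round. Local computation is free. In $\CONGEST(B)$ the bandwidth is $B$ bits.

\begin{lemma}[Broadcast~\cite{Pel00}]\label{lem:broadcast}
Any $N$ messages of $O(\log n)$ bits, held by arbitrary vertices, can be delivered to all vertices in $O(N+D)$ rounds.
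\end{lemma}

A \emph{job} is a deterministic algorithm that has an $O(\log n)$-bit name and is started by one vertex; every other vertex is silent until it receives a message of the job. For example, a BFS of depth $\zeta$ is a job that lasts $\zeta$ rounds and sends $O(1)$ messages over each link.

\begin{lemma}[Random delays~\cite{LMR94,Gha15}]\label{lem:delay}
Let $T\le\poly(n)$ be known to all vertices. Suppose some jobs last at most $T$ rounds each and together send at most $T$ messages over each link. Then with high probability they can all be run in $O(T\log n)$ rounds.
\end{lemma}
\begin{proof}
Divide time into $2T$ phases. Each initiator starts its job in an independent, uniformly random phase among the first $T$, and the job then advances one round per phase. Messages are tagged with the job's name and round number. Fix a link and a phase. A job that sends $m$ messages over this link uses it in this phase with probability at most $m/T$, independently of the other jobs. So the expected number of jobs using it is at most $1$. By Chernoff and union bounds, this number is $O(\log n)$ for all links and phases, and phases of $O(\log n)$ rounds suffice.
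\end{proof}

\paragraph{Initial knowledge.} As in~\cite{CCD25}, each vertex knows its incident edges, which of them belong to $P$, and whether it is $s$ or $t$. It does not know its index on $P$. Using a BFS tree of the network, all vertices learn $n$ and a $2$-approximation of $D$ in $O(D)$ rounds, so they can start each step together.

\section{Technical Overview}\label{sec:overview}

\subsection{Upper Bound}

There are two obstacles when $h$ is large. Searching from every vertex of $P$ congests the links, and taking prefix minima along $P$ takes $h$ rounds. In~\cite{CCD25}, the first arises for short detours and is met by pruning the searches and recovering the answers through a dynamic program. The second arises for long detours and is met by cutting $P$ into segments and broadcasting a summary of each.

\paragraph{New approach.} Call $\lambda(u)=\dist_G(s,u)$ the \emph{layer} of $u$. The usual landmark computation yields all layers if $s$ is made a landmark. Suppose a detour for $e_i$ reaches a vertex $c$ within $\zeta$ steps. If $\lambda(c)\le i$, then the failure of $e_i$ does not change the distance from $s$ to $c$, and there is nothing to compute. Otherwise, those steps all stay within $\zeta$ layers of $c$. So all work for $c$ can be done in this band of layers. Since $P$ has one vertex per layer, few bands overlap and each band contains only a short piece of $P$. Both obstacles disappear.

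\subsection{Lower Bound}

The graph of~\cite{CCD25} matches the $\Theta(n^{2/3})$ edges of $P$ bijectively with the edges of a bipartite graph. Two extra families of paths connect $P$ to the network of~\cite{DHK12}. The resulting graph is simulated on that network, which is in turn simulated by two players.

\paragraph{New approach.} We view the inputs as matrices and spend one edge of $P$ on each \emph{row}. A detour selects a row by where it leaves $P$ and a column by the path on which it comes back. Bob's bit permits the turn, and Alice's bit permits the return to $P$. The two players simulate this graph directly.

\section{Upper Bound}\label{sec:ub}

\begin{definition}[Landmarks and hubs]
Let $\gamma$ be a large constant. The set $L$ of \emph{landmarks} contains $s$, $t$, and each other vertex independently with probability $\min\{1,\gamma\ln n/\zeta\}$. A \emph{hub} is a landmark or a vertex of $P$.
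\end{definition}

For the analysis, fix the following \emph{reference paths} before sampling, whenever they exist: a shortest path in $G$ and one in $H$ for each ordered pair of vertices, and a cheapest detour for each $e_i$. They contain at most $3n^3$ runs of $\zeta$ consecutive vertices, and each run misses $L$ with probability at most $n^{-\gamma}$. By a union bound and a Chernoff bound, the following hold with high probability, and we assume them from now on.
\begin{description}
\item[(L1)] $|L|=O(n^{1/3}\log n)$. In particular, $|L|=O(\zeta)$.
\item[(L2)] A subpath of a reference path with no inner landmark has at most $\zeta$ edges.
\end{description}

The algorithm has two steps, each succeeding with high probability. The first is standard.

\begin{lemma}[Landmark distances]\label{lem:landmarks}
In $O(n^{2/3}\log^2 n+D)$ rounds, every vertex $u$ can learn $L$, the identifiers of $s$ and $t$, and both $\dist_G(x,y)$ and $\dist_H(x,y)$ for all $x,y\in L\cup\{u\}$.
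\end{lemma}

In particular, everyone learns $h=\dist_G(s,t)$, and $v_i$ learns its index $i=\dist_G(s,v_i)$. We name a landmark by its identifier and $v_k$ by its index $k$; a landmark on $P$ is simply handled twice. Every vertex then knows the names of all hubs, together with their distances in $G$ from $s$ and to $t$.

\begin{proposition}[Distances to and from hubs]\label{prop:hubs}
In $O(n^{2/3}\log n)$ further rounds, both endpoints of each $e_i$ can learn values $\alpha_i(c)$ and $\beta_i(c)$, for every hub $c$, with these properties.
\begin{enumerate}[label=(\alph*)]
\item $\alpha_i(c)\ge\dist_{G\setminus e_i}(s,c)$. Moreover, $\alpha_i(c)\le j+|Q|$ for every $j\le i$ and every path $Q$ in $H$ from $v_j$ to $c$ with $|Q|\le\zeta$.
\item $\beta_i(c)\ge\dist_{G\setminus e_i}(c,t)$. Moreover, $\beta_i(c)\le|Q|+h-k$ for every $k>i$ and every path $Q$ in $H$ from $c$ to $v_k$ with $|Q|\le\zeta$.
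\end{enumerate}
\end{proposition}

We first derive the theorem from these two statements.

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
After the two steps, $v_i$ outputs
\[
\min\bigl\{\alpha_i(c)+\dist_H(c,c')+\beta_i(c')\ :\ c,c'\in L\ \text{ or }\ c=c'\in V(P)\bigr\}.
\]
As $H\subseteq G\setminus e_i$, every term is at least $\dist_{G\setminus e_i}(s,t)$ by the triangle inequality.

Conversely, suppose this distance is finite, and let $Q$ be the reference detour for $e_i$, from $v_j$ to $v_k$. Let $c$ and $c'$ be the first and last landmarks on $Q$, or let $c=c'=v_k$ if $Q$ has none. By (L2), $Q[v_j,c]$ and $Q[c',v_k]$ have at most $\zeta$ edges each. So the term for $(c,c')$ is at most
\[
\bigl(j+|Q[v_j,c]|\bigr)+|Q[c,c']|+\bigl(|Q[c',v_k]|+h-k\bigr).
\]
This is the cost of $Q$, which equals $\dist_{G\setminus e_i}(s,t)$ by Lemma~\ref{lem:detour}.
\end{proof}

\subsection{Landmark Distances}

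\begin{proof}[Proof of Lemma~\ref{lem:landmarks}]
Do the following for each $F\in\{G,H\}$. From every landmark, run a forward and a backward BFS of depth $\zeta$ in $F$. By (L1) and Lemma~\ref{lem:delay}, this takes $O(\zeta\log n)$ rounds. Each landmark then broadcasts its identifier, whether it is $s$ or $t$, and the distances it has learned. By Lemma~\ref{lem:broadcast}, this takes $O(|L|^2+D)$ rounds.

Now $u$ knows every distance in $F$ between members of $L\cup\{u\}$ that is at most $\zeta$. For $x,y\in L\cup\{u\}$, the landmarks cut the reference shortest $x$-$y$ path in $F$ into shortest paths of at most $\zeta$ edges each, by (L2). Hence $\dist_F(x,y)$ is the least total of a chain of known distances leading from $x$ to $y$, which $u$ computes locally.
\end{proof}

\subsection{Distances to and From Hubs}

\begin{proof}[Proof of Proposition~\ref{prop:hubs}]
Part (b) is part (a) with all edges reversed and with $s$ and $t$ exchanged, so we prove (a). Recall that $\lambda(u)=\dist_G(s,u)$. For a hub $c$ with $\lambda(c)<\infty$, define its \emph{band}
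\[
W_c=\{u:\ |\lambda(u)-\lambda(c)|\le\zeta\}.
\]
Each vertex knows which bands it belongs to. We run two jobs for $c$.
\begin{description}
\item[Search.] Run a backward BFS of depth $\zeta$ from $c$ in $H[W_c]$. Let $\delta_c(u)$ be the depth at which it reaches $u$, or $\infty$ if it does not.
\item[Sweep.] Pass a token along the edges $e_i$ of $P$ with $\lambda(c)-\zeta\le i<\lambda(c)$, in order. Across $e_i$ it carries the minimum of $j+\delta_c(v_j)$ over the vertices $v_j$ it has visited so far, up to and including $v_i$.
\end{description}
Set $\alpha_i(c)=\lambda(c)$ if $\lambda(c)\le i$. Otherwise, let $\alpha_i(c)$ be the value that the token of $c$ carries across $e_i$, or $\infty$ if no such token crosses $e_i$. Both endpoints of $e_i$ know this value.

\paragraph{Round complexity.} Each job lasts at most $\zeta$ rounds and sends $O(1)$ messages over each link, and only vertices of $W_c$ send messages for $c$. Since $\lambda(v_k)=k$, a vertex lies in the bands of at most $|L|+2\zeta+1=O(\zeta)$ hubs. By Lemma~\ref{lem:delay}, all searches, and then all sweeps, finish in $O(\zeta\log n)$ rounds.

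\paragraph{Correctness.} If $\lambda(c)\le i$, a shortest $s$-$c$ path in $G$ does not visit $v_{i+1}$. Thus $\alpha_i(c)=\dist_G(s,c)=\dist_{G\setminus e_i}(s,c)$, which gives both inequalities.

Now let $\lambda(c)>i$. A finite $\alpha_i(c)$ is the length of some $P[s,v_j]$ with $j\le i$ followed by a path in $H$ to $c$. This walk avoids $e_i$, which gives the first inequality. For the second, take $j$ and $Q$ as in (a), and note that $\lambda(c)$ is then finite. The layer grows by at most one along each edge, so every vertex $u$ of $Q$ satisfies
\[
\lambda(c)-\zeta\ \le\ \lambda(u)\ \le\ j+\zeta\ <\ \lambda(c)+\zeta .
\]
Hence $Q$ lies in $H[W_c]$, and $\delta_c(v_j)\le|Q|$. Taking $u=v_j$ shows that $\lambda(c)-\zeta\le j\le i<\lambda(c)$. So the token visits $v_j$ and afterwards crosses $e_i$, and $\alpha_i(c)\le j+|Q|$.
\end{proof}

\section{Lower Bound}\label{sec:lb}

Theorem~\ref{thm:lb} follows from a bound that is sensitive to $h$.

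\begin{proposition}[Lower bound in terms of $h$]\label{prop:lb}
Fix $\epsilon<1/2$. Let $n$ be sufficiently large and let $1\le h\le(n/9)^{1/3}$. Every $\CONGEST(B)$ algorithm for RPaths or 2-SiSP with error probability at most $\epsilon$ takes $\Omega\bigl(\sqrt{nh}/(B\log n)\bigr)$ rounds on some $n$-vertex unweighted directed graph of diameter at most $2\log_2 n$ in which $P$ has $h$ edges.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Taking $h=\lfloor(n/9)^{1/3}\rfloor$ and $B=\Theta(\log n)$ gives $\Omega(n^{2/3}/\log^2n)$.

For $\Omega(D)$ we argue as in~\cite{CCD25}. Let $\ell=\lfloor(D-1)/2\rfloor$. Join $s$ to $t$ by internally disjoint paths of $\ell$ and $\ell+1$ edges, the first being $P$, and attach leaves to $s$ until there are $n$ vertices. The diameter is at most $\ell+1\le D$. Reversing the last edge of the longer path changes the correct output of $s$ from $\ell+1$ to $\infty$. Both ends of that edge are $\ell$ hops from $s$, so an algorithm using fewer than $\ell$ rounds errs with probability at least $1/2$ on one of the two graphs.
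\end{proof}

\subsection{Communication Complexity}

\begin{lemma}[Set disjointness~\cite{KS92,Raz92}]\label{lem:disj}
Alice holds $x\in\{0,1\}^M$ and Bob holds $y\in\{0,1\}^M$. For each fixed $\epsilon<1/2$, a public-coin protocol that decides with error at most $\epsilon$ whether $x$ and $y$ have a $1$ in a common position must exchange $\Omega(M)$ bits in the worst case.
\end{lemma}

\subsection{The Graph \texorpdfstring{$G(x,y)$}{G(x,y)}}

Let $\kappa=\lfloor\sqrt{n/(9h)}\rfloor\ge h$ and $M=h\kappa=\Theta(\sqrt{nh})$. Index the bits of $x$ and $y$ by pairs $(a,b)$ with $1\le a\le h$ and $1\le b\le\kappa$. Starting from $P=(v_0,\dots,v_h)$, build $G(x,y)$ as follows.
\begin{enumerate}
\item \emph{Outward paths.} For each $a$, add a directed path $(q^a_{M+2(h-a)},\dots,q^a_1,q^a_0)$ whose first vertex is $v_{a-1}$ and whose other vertices are new.
\item \emph{Return paths.} For each $b$, add a directed path $(r^b_0,r^b_1,\dots,r^b_{M+2h})$ of new vertices.
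\item \emph{Inputs.} Add the edge $(r^b_{M+2a},v_a)$ if $x_{ab}=1$, and the edge $(q^a_0,r^b_0)$ if $y_{ab}=1$.
\item \emph{Columns.} Put $q^a_j$ and $r^b_j$ in \emph{column} $\min\{j,M\}$, and all of $P$ in column $M$. Add a new vertex $z_j$ to each column $j=0,\dots,M$, with an edge from $z_j$ to every other vertex of that column.
\item \emph{Highways.} Add the edge $(z_j,z_{j+2^m})$ whenever $m\ge0$, $2^m$ divides $j$, and $j+2^m\le M$.
\end{enumerate}
This uses $h^2+hM+\kappa M+3M+\kappa+2\le9\kappa M\le n$ vertices. Pad column $0$ with out-neighbors of $z_0$ to reach exactly $n$.

\begin{observation}[Basic properties]\label{obs:basic}
The edges that depend on $x$ lie inside column $M$, and those that depend on $y$ lie inside column $0$. For each $j$, at most $\log_2M+1$ edges join a column below $j$ to a column above $j$. The diameter is at most $2\log_2n$.
\end{observation}
\begin{proof}
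The first claim is immediate. Only highways skip columns, and at most one highway of each length $2^m\le M$ skips column $j$. Adding the binary digits of $j$ from the most significant one leads from $z_0$ to $z_j$ in at most $\log_2M+1$ steps. So the diameter is at most $2\log_2M+4=2\log_2(4M)\le2\log_2n$.
\end{proof}

\begin{lemma}[Replacement path lengths]\label{lem:lengths}
$P$ is a shortest $s$-$t$ path in $G(x,y)$. Moreover, $\min_i\dist_{G\setminus e_i}(s,t)=2M+3h+1$ if and only if $x_{ab}=y_{ab}=1$ for some $(a,b)$.
\end{lemma}
\begin{proof}
No $z_j$ is reachable from $s$. So an $s$-$t$ path other than $P$ first leaves $P$ along an outward path, say the $a$th, and has more than $(a-1)+M+2(h-a)\ge h$ edges. The detours are exactly the paths
\[
v_{a-1}\ \leadsto\ q^a_0\ \to\ r^b_0\ \leadsto\ r^b_{M+2a'}\ \to\ v_{a'}
\qquad\text{with } a'\ge a \text{ and } y_{ab}=x_{a'b}=1 .
\]
The cost of such a detour is
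\[
(a-1)+(M+2h-2a)+1+(M+2a')+1+(h-a')=2M+3h+1+(a'-a).
\]
This is at least $2M+3h+1$, with equality exactly when $a'=a$. Now apply Lemma~\ref{lem:detour}.
\end{proof}

\subsection{Reduction From Set Disjointness}

\begin{proof}[Proof of Proposition~\ref{prop:lb}]
Suppose an algorithm takes at most $T\le M/2$ rounds on every $G(x,y)$; if not, we are done. Alice and Bob simulate it, taking the random bits of all vertices from their public coins. They maintain the following invariant.
\begin{quote}
After round $\tau$, Alice knows the states of all vertices in columns above $\tau$, and Bob knows those in columns below $M-\tau$.
\end{quote}
For $\tau=0$ this holds by Observation~\ref{obs:basic}. Consider a round $\tau$ with $1\le\tau\le T$. Alice can compute every message sent from a column numbered $\tau$ or higher. To update the columns above $\tau$, she lacks only the messages on the at most $\log_2M+1$ edges that skip column $\tau$. Their senders lie in columns below $\tau\le M-\tau$, so Bob can compute these messages, and he sends them to her. Symmetrically, Alice sends Bob the messages he lacks on the edges that skip column $M-\tau$.

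After $T$ rounds the players have exchanged $O(TB\log n)$ bits. Alice knows the states in column $M$, and hence all outputs on $P$. For either problem, Lemma~\ref{lem:lengths} lets her decide disjointness with error at most $\epsilon$. Lemma~\ref{lem:disj} gives $T=\Omega(M/(B\log n))$.
\end{proof}

\paragraph{Remark.} Smaller diameters need only different highways. Given $p\ge1$, let $d=\lceil(M+1)^{1/p}\rceil$. For each $j\ge 1$, join $z_j$ to the vertex whose index is $j$ with its last nonzero base-$d$ digit set to zero. The diameter is at most $2p+2$, and for each of the $p$ digit positions, fewer than $d$ highways skip any given column. The same proof gives $\Omega(M^{1-1/p}/(pB))$ rounds. For $M=\Theta(n^{2/3})$, this is the trade-off computed in~\cite[Section~6]{CCD25}.

\section{Conclusions and Open Problems}\label{sec:conclusions}

Beyond standard tools, the upper bound rests on one fact about distance layers, and the lower bound on one length calculation. Two questions remain.
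\begin{description}
\item[Short input paths:] For $h<n^{1/3}$, how close can an algorithm come to $\tO(\sqrt{nh}+D)$ rounds for all values of $D$?
\item[Weighted graphs:] Proposition~\ref{prop:hubs} relies on unit weights, both to keep a path of few edges inside a band and to limit the number of vertices of $P$ in a band. Is there a version of it that yields the approximation algorithm of~\cite{CCD25}?
\end{description}

\end{document}
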